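\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\Hs}{\mathcal H_{\mathrm{sur}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}
\title[Sharp confinement of surface states]{Sharp confinement of surface states for potentials concentrated near a subspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

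\begin{abstract}
Black and Malinovitch showed that, for a short range potential concentrated near a subspace of $\R^d$, a state orthogonal to the scattering states stays within distance $o(t)$ of the subspace. We determine exactly which widths can replace $o(t)$, for every power decay $\rho>1$ of the potential and every codimension $n$. For $1<\rho\le2$ the answer is $o(t^{1/\rho})$. For $\rho>2$, and for potentials supported in a strip, it is $o(\sqrt t)$ if $n\le3$, it is $t^{1/2-o(1)}$ if $n=4$, and the confinement is uniform in time if $n\ge5$. The upper bounds need no regularity and allow arbitrary time dependence. Time-independent examples show that none of them can be improved.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}
A quantum particle interacting with a surface either escapes as a free wave or remains, in a weak sense, attached to the surface. This paper determines how far from the surface an attached particle can be at time $t$.

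\subsection{Motivation and prior work}
Let $H=H_0+V$ on $\cH=L^2(\R^d)$, where $H_0=-\Delta$ and $V$ is real and bounded. Write $x=(x^\parallel,x^\perp)\in\R^k\times\R^n$ and $S_R=\{|x^\perp|\le R\}$. Black and Malinovitch \cite{BM} proved that if $V$ is supported in some $S_{r_0}$, or more generally if $\|\chi_{S_R^c}V\|_\infty$ is integrable in $R$, then $\Omega^-=\slim_{t\to\infty}e^{itH}e^{-itH_0}$ exists and
\begin{equation}\label{BMthm}
\cH=\Ran(\Omega^-)\oplus\Hs,\qquad
\Hs=\{\psi\mid\forall v>0,\ \lim_{t\to\infty}\|\chi_{S_{vt}^c}e^{-itH}\psi\|=0\}.
\end{equation}
Their sequel \cite{BM2} treats more general geometries, again at the linear scale $vt$. Much more can be said for partially periodic potentials \cite{DS,BDKMY}. In general, however, surface states need not belong to the Davies--Simon space
\[
\Hs'=\{\psi\mid\lim_{R\to\infty}\sup_{t\ge0}\|\chi_{S_R^c}e^{-itH}\psi\|=0\}.
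\]
Examples going back to Yafaev \cite{Y79} spread like $t^\alpha$ for any $\alpha<\frac12$; see \cite[Section 6.3]{BM}. This leaves open the whole range between $t^{1/2-\epsilon}$ and $o(t)$.

The closest quantitative results concern the analogous problem in which $k=0$ and the interaction depends on time or is nonlinear. For $|V(t,x)|\le C\la x\ra^{-\rho}$ with $\rho>2$, Soffer and Wu \cite{SW} confine the non-scattering part of a solution to $|x|\le t^{1/2+\epsilon}$. Liu and Soffer \cite{LS} obtain the bound $O(t^{1/2})$ for radial solutions in three dimensions under further hypotheses. In dimensions five and higher the non-scattering part is localized, by work of Tao \cite{Tao} and of Soffer and Wu \cite{SW5}. Trapping by a time-dependent interaction is studied in \cite{Y84}, and solutions spreading like $t^{1/2-\epsilon}$ are constructed in \cite{SWss}. A recent account of this subject is given in \cite{StS}.

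\subsection{Model and results}
For $1<\rho<\infty$, let $\cV_\rho$ be the class of real measurable potentials with
\begin{equation}\label{decay}
|V(x)|\le C\la x^\perp\ra^{-\rho}
\end{equation}
for some $C$. Let $\cV_\infty$ be the class of bounded real potentials supported in some $S_{r_0}$. For any function $f:[1,\infty)\to(0,\infty)$ put
\[
\cH_f=\{\psi\in\cH\mid\lim_{t\to\infty}\|\chi_{S_{f(t)}^c}e^{-itH}\psi\|=0\}.
\]
We call $f$ \emph{admissible} for $(\rho,n)$ if it satisfies the corresponding condition below:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{llll}
\text{(a)}&1<\rho\le2,&n\ge1:&\quad\liminf_{t\to\infty}f(t)/t^{1/\rho}>0,\\
\text{(b)}&2<\rho\le\infty,&n\le3:&\quad\liminf_{t\to\infty}f(t)/\sqrt t>0,\\
\text{(c)}&2<\rho\le\infty,&n=4:&\quad\liminf_{t\to\infty}\log f(t)/\log t\ge\frac12,\\
\text{(d)}&2<\rho\le\infty,&n\ge5:&\quad\lim_{t\to\infty}f(t)=\infty.
\end{array}
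\]

\begin{theorem}\label{main}
Let $k,n\ge1$, let $1<\rho\le\infty$, and let $f(t)=o(t)$.
\begin{enumerate}[label={(\roman*)}]
\item\label{upper} (Completeness) If $f$ is admissible, then for every $V\in\cV_\rho$
\[
\cH=\Ran(\Omega^-)\oplus\cH_f,\qquad\Hs=\cH_f.
\]
\item\label{lower} (Optimality) If $f$ is not admissible, then both identities fail for some $V\in\cV_\rho$.
\end{enumerate}
\end{theorem}

In particular, for potentials supported in a strip one may replace $vt$ by $v\sqrt t$ in \eqref{BMthm}, with $v>0$ still arbitrary. The proof also shows that $\Hs=\Hs'$ for all $V\in\cV_\rho$ if and only if $\rho>2$ and $n\ge5$.

\begin{remark}
We prove part \ref{upper} for all $k\ge0$ and all time-dependent potentials satisfying \eqref{decay} uniformly in $t$. For $k=0$ and real linear potentials, this improves the width $t^{1/2+\epsilon}$ of \cite{SW} to $o(\sqrt t)$, and it covers the remaining short range exponents $1<\rho\le2$. Case (d) is the surface analogue of the localization results in \cite{Tao,SW5}, and it holds for the same reason.
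\end{remark}

\begin{remark}
Proposition \ref{rough} gives a width for every potential allowed in \cite{BM}, and it contains \eqref{BMthm}. We do not claim optimality for decay profiles that are not powers.
\end{remark}

\subsection{Methodology: convexity of the front}
Suppose that a solution has almost no mass beyond a uniformly moving hyperplane at two times, and that the potential beyond the hyperplane is small in $L^1_tL^\infty_x$. We show that there is almost no mass slightly farther out at any intermediate time. This is a stable form of the unique continuation theorem of Kenig, Ponce and Vega \cite{KPV}. From them we take the idea of using an exponential weight and estimating positive and negative frequencies from opposite ends of the time interval, which is also in the spirit of Enss \cite{Enss}. Our data are small rather than zero, and the potential is not integrable in time near the surface, so we need a version with a bounded weight and a cutoff. As in \cite{EKPV}, we use the Appell transform to change the time interval. For a state orthogonal to $\Ran(\Omega^-)$, the second time may then be $+\infty$.

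Taking the two times to be $0$ and $\infty$ confines a surface state behind a front $Kt^{1/\rho}$ when $\rho\le2$. Taking them close together shows that the front lies below its short chords. Since $t^{1/\rho}$ is strictly concave, the best $K$ is zero.

For $n\ge4$ we use the double Duhamel argument as in \cite{Tao}. It fails by a logarithm when $n=4$. There we insert a logarithmic cutoff, which shows that each large dyadic shell holds only $O(1/\log t)$ of the mass.

The examples follow Yafaev's idea \cite{Y79} that the longitudinal variable can act as a slow time for a transverse bound state. To get past $\sqrt t$ we use an embedded eigenvalue of von Neumann--Wigner type \cite{vNW}, and we stretch its eigenfunction while keeping the eigenvalue fixed.

\subsection*{Outline of paper}
Section \ref{Def} fixes notation, and Section \ref{Two} proves the two-time estimate. Part \ref{upper} of Theorem \ref{main} is proved in Section \ref{Compl} and part \ref{lower} in Section \ref{Ex}. Appendix \ref{App} contains the bounds on the Fourier multipliers used in Section \ref{Two}.

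\section{Definitions}\label{Def}
\subsection{Notation and Conventions}
\begin{itemize}
\item $\chi_E$ is the indicator of $E$, $B_R$ is the closed ball of radius $R$ about $0$, and $\la x\ra=(1+|x|^2)^{1/2}$.
\item $\|\cdot\|$ is an $L^2$ norm or an operator norm. Operators on scalar functions act on Hilbert space valued functions by tensoring with the identity.
\item $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$.
\item In Sections \ref{Def}--\ref{Compl} we allow $k\ge0$, and $V=V(t,x)$ is real, bounded and measurable, with
\[
w(R):=\sup_{t\ge0}\|\chi_{S_R^c}V(t)\|_\infty\in L^1(0,\infty).
\]
We write $u(t)=\mathcal U(t)\psi$, where $\mathcal U(t)$ is the unitary propagator from time $0$ to time $t$. It replaces $e^{-itH}$ in all the definitions above.
\end{itemize}

\subsection{Non-radiating solutions}
Let $\varphi=\varphi^\parallel\otimes\varphi^\perp$ with $\widehat{\varphi^\perp}\in C_c^\infty(\R^n\setminus\{0\})$. Such functions span a dense subspace. By non-stationary phase, there is $v>0$ with $\|\chi_{S_{vt}}e^{-itH_0}\varphi\|=O(t^{-2})$. Hence $\|V(t)e^{-itH_0}\varphi\|\lesssim\la t\ra^{-2}+w(vt)$, and $\Omega^-=\slim\mathcal U(t)^*e^{-itH_0}$ exists by Cook's method, as in \cite{BM}. Moreover,
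\[
\la\Omega^-\varphi,\psi\ra=\lim_{t\to\infty}\la e^{-itH_0}\varphi,u(t)\ra.
\]
It follows that
\begin{equation}\label{easy}
\cH_f\subset\Hs\subset\Ran(\Omega^-)^\perp\qquad\text{if }f(t)=o(t).
\end{equation}
It also follows that $\psi\perp\Ran(\Omega^-)$ if and only if $e^{itH_0}u(t)\to0$ weakly. In this case we call $u$ \emph{non-radiating}. Since $\Omega^-$ is an isometry, its range is closed. Part \ref{upper} of Theorem \ref{main} therefore amounts to showing that $\psi\in\cH_f$ whenever $u$ is non-radiating. We normalize $\|\psi\|=1$.

\section{The Two-Time Estimate}\label{Two}
Let $\cK$ be a separable Hilbert space and let $P=-i\partial_X$ on $L^2(\R;\cK)$. Fix $A\ge1$ and $\lambda\ge2$. With the entire function $\Phi(z)=\pi^{-1/2}\int_{-\infty}^ze^{-s^2}ds$, define
\begin{equation}\label{mult}
m_\tau^\pm(\xi)=\Phi\big(\pm A\lambda(\xi-i\lambda)\big)e^{\pm i\tau\xi^2},\qquad0\le\tau\le A.
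\end{equation}
Note that $m_0^++m_0^-=1$. In Appendix \ref{App} we show that each $m=m_\tau^\pm$ satisfies
\begin{align}
\|m(P)h\|&\le C_{A,\lambda}\|h\|,\label{m1}\\
\|e^{\lambda X}m(P)h\|&\le2\|e^{\lambda X}h\|,\label{m2}\\
\|\chi_{X>2\eta}e^{\lambda X}m(P)P^jh\|&\le C_\eta\lambda e^{\lambda\eta}\|h\|
\quad\text{if }\operatorname{supp}h\subset[0,\eta],\ j=0,1.\label{m3}
\end{align}

\begin{lemma}\label{twotime}
Let $s_*\le A$. Let $U:[0,s_*]\to L^2(\R;\cK)$ be weakly continuous, with $\|U(s)\|\le1$, and let it solve $i\partial_sU=P^2U+W(s)U$ on $(0,s_*)$. Here the $W(s)$ are bounded operators commuting with functions of $X$. Suppose that $\eta>0$, $L\ge3\eta$, and
\[
\int_0^{s_*}\|\chi_{X>0}W(s)\|\,ds\le\frac18,\qquad
C_{A,\lambda}\int_0^{s_*}\|\chi_{X>L}W(s)\|\,ds\le\frac14.
\]
Then, with $\delta=\|\chi_{X>0}U(0)\|+\|\chi_{X>0}U(s_*)\|$,
\[
\sup_s\|\chi_{X>3\eta}U(s)\|\le C(A,\eta)\lambda e^{-\lambda\eta}+2C_{A,\lambda}e^{\lambda L}\delta.
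\]
\end{lemma}

\begin{proof}
Choose a smooth $0\le\zeta\le1$, supported in $(0,\infty)$ and equal to $1$ on $[\eta,\infty)$. Then
\[
(i\partial_s-P^2)(\zeta U)=F:=\zeta WU+2\partial_X(\zeta'U)-\zeta''U\in L^1\big((0,s_*);H^{-1}\big).
\]
By weak continuity, Duhamel's formula holds up to both endpoints. Apply $m_0^-(P)$ to the formula based at $0$, apply $m_0^+(P)$ to the formula based at $s_*$, and add:
\begin{align*}
\zeta U(s)={}&m_s^-(P)\zeta U(0)+m^+_{s_*-s}(P)\zeta U(s_*)\\
&-i\int_0^sm^-_{s-\sigma}(P)F(\sigma)\,d\sigma+i\int_s^{s_*}m^+_{\sigma-s}(P)F(\sigma)\,d\sigma.
\end{align*}
Let $g(X)=e^{\lambda\min(X,L)}$ and $N=\sup_s\|g\chi_{X>0}U(s)\|$, which is finite. We estimate the right side in the norm $\|g\chi_{X>2\eta}\cdot\|$.

By \eqref{m1}, the endpoint terms contribute at most $C_{A,\lambda}e^{\lambda L}\delta$. By \eqref{m3}, the terms containing $\zeta'$ or $\zeta''$ contribute at most $C(A,\eta)\lambda e^{\lambda\eta}$. We split $\zeta WU$ at $X=L$. On the left piece we use $g\le e^{\lambda X}$ and \eqref{m2}, and on the right piece we use $g\le e^{\lambda L}$ and \eqref{m1}. This gives
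\[
\|g\,m(P)\zeta WU\|\le\big(2\|\chi_{X>0}W\|+C_{A,\lambda}\|\chi_{X>L}W\|\big)N,
\]
whose integral is at most $N/2$. Finally, $\|g\chi_{0<X\le2\eta}U\|\le e^{2\lambda\eta}$. Altogether,
\[
N\le C(A,\eta)\lambda e^{2\lambda\eta}+C_{A,\lambda}e^{\lambda L}\delta+\tfrac12N.
\]
The lemma follows because $g\ge e^{3\lambda\eta}$ for $X>3\eta$.
\end{proof}

We now return to $\R^d$. From here on, $z$ denotes any one of the $2n$ functions $\pm x_{k+1},\dots,\pm x_d$.

\begin{proposition}\label{line}
For each large $T$, let $I_T$ be an interval $[a_T,b_T]$ or $[a_T,\infty)$ in $[0,\infty)$, and let $\ell_T$ be a positive affine function on $I_T$. Assume:
\begin{enumerate}
\item $\sup_T\int_{I_T}\ell_T(t)^{-2}dt<\infty$;
\item $\int_{I_T}w(L\ell_T(t))\,dt\le\frac1{8L}$ for all $L\ge1$;
\item $\|\chi_{z>\ell_T(t)}u(t)\|\to0$ as $T\to\infty$, when $t$ is a finite endpoint of $I_T$;
\item $u$ is non-radiating if the intervals are unbounded.
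\end{enumerate}
Then for every $\eta>0$,
\[
\lim_{T\to\infty}\ \sup_{t\in I_T}\|\chi_{z>(1+\eta)\ell_T(t)}u(t)\|=0.
\]
\end{proposition}

\begin{proof}
Write $H_0=-\partial_z^2+H'$, where $H'$ acts on $\cK=L^2(\R^{d-1})$. The function $v(t)=e^{itH'}u(t)$ solves $i\partial_tv=-\partial_z^2v+\tilde Vv$, where $\tilde V=e^{itH'}Ve^{-itH'}$. This operator commutes with functions of $z$, and $\|\chi_{z>R}\tilde V\|\le w(R)$.

Drop the index $T$ and define $U$ by the unitary change of variables
\[
v(t,z)=\ell^{-1/2}e^{i\dot\ell z^2/(4\ell)}\,U\Big(s,\frac z\ell-1\Big),\qquad s=\int_a^t\ell^{-2}.
\]
Since $\ddot\ell=0$, differentiation gives $i\partial_sU=P^2U+WU$, where $W$ is $\ell^2\tilde V$ in the new variables. By (1), $s$ ranges over an interval of length $s_*\le A$, for some $A\ge1$ independent of $T$. By (2),
\[
\int_0^{s_*}\|\chi_{X>L}W\|\,ds\le\int_Iw\big((1+L)\ell\big)\,dt\le\frac1{8(1+L)},\qquad L\ge0.
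\]

Suppose that $I$ is unbounded. The change of variables maps free solutions to free solutions. Thus $U(s)=e^{-isP^2}\mathcal Le^{itH_0}u(t)$ for a unitary $\mathcal L$ independent of $t$. By (4), $U(s)\to0$ weakly as $s\to s_*$, and we set $U(s_*)=0$.

In both cases, (3) shows that the number $\delta$ in Lemma \ref{twotime} tends to $0$ as $T\to\infty$. Given $\eta$ and $\lambda$, that lemma applies with an $L$ independent of $T$. Hence
\[
\limsup_{T\to\infty}\sup_{t\in I_T}\|\chi_{z>(1+3\eta)\ell_T(t)}u(t)\|\le C(A,\eta)\lambda e^{-\lambda\eta}.
\]
Now let $\lambda\to\infty$ and rename $\eta$.
\end{proof}

\section{Proof of part \ref{upper} of Theorem \ref{main}: Completeness}\label{Compl}
Throughout this section $u$ is non-radiating.

\subsection{Step 1: A first bound on the front}
\begin{proposition}\label{rough}
Suppose that for some $c>0$ and all large $t$,
\[
R(t)\ge c\sqrt t,\qquad\frac t{R(t)}\int_{R(t)}^\infty w(r)\,dr\le\frac18.
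\]
Then $\|\chi_{z>3R(t)}u(t)\|\to0$ for each $z$. Consequently $\psi\in\cH_{3\sqrt nR}$.
\end{proposition}

\begin{proof}
Put $R=R(T)$, $I_T=[0,\infty)$ and $\ell_T(t)=R(1+t/T)$. Then
\[
\int_0^\infty\ell_T^{-2}dt=\frac T{R^2}\le c^{-2},\qquad
\int_0^\infty w(L\ell_T)\,dt=\frac T{LR}\int_{LR}^\infty w\le\frac1{8L},
\]
and $\|\chi_{z>R}\psi\|\to0$. Apply Proposition \ref{line} with $\eta=\frac12$ and evaluate at $t=T$.
\end{proof}

The choice $R(t)=vt$ is allowed for every $v>0$, which recovers \eqref{BMthm}.

\subsection{Step 2: Removing the constant}
\begin{proposition}\label{sharp}
Suppose that $w(r)\le C_0r^{-\rho}$ with $1<\rho\le2$, and let $\beta=1/\rho$. Then for every $v>0$,
\[
\lim_{t\to\infty}\|\chi_{S^c_{vt^\beta}}u(t)\|=0.
\]
\end{proposition}

\begin{proof}
Fix $z$ and let
\[
K_*=\inf\{K>0\mid\|\chi_{z>Kt^\beta}u(t)\|\to0\}.
\]
Proposition \ref{rough} applies to $R(t)=Kt^\beta$ when $K$ is large, so $K_*<\infty$. It suffices to show that $K_*=0$.

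Suppose that $K_*>0$, and fix $\epsilon>0$ with $2\epsilon C_0K_*^{-\rho}\le\frac18$. Let $K>K_*$ and $I_T=[T,(1+2\epsilon)T]$. Let $\ell_T$ be the affine function that agrees with $Kt^\beta$ at the endpoints of $I_T$. Since $\ell_T\ge K_*T^\beta$,
\[
\int_{I_T}\ell_T^{-2}dt\le2\epsilon K_*^{-2}T^{1-2\beta},\qquad
\int_{I_T}w(L\ell_T)\,dt\le\tfrac18L^{-\rho}.
\]
As $\beta\ge\frac12$, hypotheses (1) and (2) of Proposition \ref{line} hold. Hypothesis (3) holds because $K>K_*$.

At the midpoint $t=(1+\epsilon)T$ we have $\ell_T(t)=qKt^\beta$, where
\[
q=\frac{1+(1+2\epsilon)^\beta}{2(1+\epsilon)^\beta}<1
\]
by strict concavity. Every large $t$ is such a midpoint, so $K_*\le(1+\eta)qK$ for all $\eta>0$. Letting $\eta\downarrow0$ and $K\downarrow K_*$ gives $K_*\le qK_*$, a contradiction.
\end{proof}

This proves case (a). It also proves case (b), since $\cV_\rho\subset\cV_2$ for $\rho>2$.

\subsection{Step 3: Codimension at least four}
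Let $n\ge4$ and $\rho>2$. Decreasing $\rho$, we may assume $\rho<\frac52$. In this subsection $x$ stands for $x^\perp$, $\Delta$ is the Laplacian in $x$, and $\cK=L^2(\R^k)$. Write $H_0=H_0^\parallel-\Delta$ and $v(t)=e^{itH_0^\parallel}u(t)$. Then $v$ has the same distribution of mass in $x$ as $u$, and
\[
i\partial_tv=-\Delta v+W(t,x)v,\qquad\|W(t,x)\|_{\cK\to\cK}\lesssim\la x\ra^{-\rho},\qquad e^{-it\Delta}v(t)\to0\text{ weakly}.
\]
Fix $0\le\theta\in C_c^\infty(\{\frac12<|x|<2\})$ such that the functions $\theta_R=\theta(\cdot/R)$, $R\in2^{\mathbb Z}$, sum to $1$ away from the origin.

\begin{lemma}\label{shell}
Let $R\ge1$, and let $0\le\zeta\le1$ be smooth and equal to $1$ outside $B_{R/4}$. Put
\[
\mathcal N=\|\Delta\zeta\|+R^{-1}\|\nabla\zeta\|+\|\zeta\la x\ra^{-\rho}\|_{L^2(B_R)}.
\]
Then, uniformly in $R$, $\zeta$ and $t\ge0$,
\[
\big|\big\la v(t),\theta_R\big(v(t)-e^{it\Delta}\zeta\psi\big)\big\ra\big|\lesssim R^{2-\rho}+R^{4-n}\mathcal N^2.
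\]
\end{lemma}

\begin{proof}
We have $(i\partial_t+\Delta)(\zeta v)=F=F_0+F_1$, where $F_1=\chi_{B_{R/4}^c}Wv$ and
\[
F_0=a+\nabla\cdot b,\qquad a=\chi_{B_{R/4}}\zeta Wv-v\Delta\zeta,\qquad b=2v\nabla\zeta.
\]
Both $a$ and $b$ are supported in $B_{R/4}$, and $\|a\|_{L^1}+R^{-1}\|b\|_{L^1}\lesssim\mathcal N$ at all times. Duhamel's formula gives
\begin{align*}
h_-&:=\zeta v(t)-e^{it\Delta}\zeta\psi=-i\int_0^te^{is'\Delta}F(t-s')\,ds',\\
h_+&:=\zeta v(t)-e^{-iT\Delta}\zeta v(t+T)=i\int_0^Te^{-is\Delta}F(t+s)\,ds.
\end{align*}
As $T\to\infty$ we have $(1-\zeta)e^{iT\Delta}\to0$ strongly, and therefore $h_+\to\zeta v(t)$ weakly. Since $\theta_R\zeta=\theta_R$, it suffices to bound $\la h_+,\theta_Rh_-\ra$ uniformly in $T$.

Let $\frac1q=\frac12+\frac2n$, so that $1\le q<2$. We have $\|F_1\|\lesssim R^{-\rho}$ and, by H\"older's inequality, $\|F_1\|_{L^q}\lesssim R^{2-\rho}$. The dispersive estimate $\|e^{is\Delta}\|_{L^q\to L^{q'}}\lesssim s^{-2}$ then gives
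\[
\|e^{is\Delta}F_1\|_{L^2(B_{2R})}\lesssim R^{-\rho}\min(1,R^4s^{-2}).
\]
Thus $F_1$ contributes $O(R^{2-\rho})$ to $h_\pm$ in $L^2(B_{2R})$. As $\|h_\pm\|\le2$, we may replace $F$ by $F_0$ in both integrals at the cost of $O(R^{2-\rho})$.

The two resulting functions lie in $L^2$. We may therefore mollify $F_0$ in $x$ and pass to the limit afterwards. This preserves the $L^1$ bounds and keeps the supports in $B_{R/3}$. It remains to estimate
\begin{equation}\label{double}
\int_0^T\!\!\int_0^t\big|\big\la F_0(t+s),e^{is\Delta}\theta_Re^{is'\Delta}F_0(t-s')\big\ra\big|\,ds'\,ds.
\end{equation}
The operator $e^{is\Delta}\theta_Re^{is'\Delta}$ has kernel
\[
K_R(x,x')=c_n(ss')^{-n/2}\int\theta_R(y)\exp\Big(\frac{i|y-x|^2}{4s}+\frac{i|y-x'|^2}{4s'}\Big)dy.
\]
Take $R=1$ and $x,x'\in B_{1/3}$, and put $\nu=1/s+1/s'$. Up to a constant the phase is $\frac\nu4|y-\bar x|^2$, where $\bar x$ is a convex combination of $x$ and $x'$. The point $\bar x$ is at distance at least $\frac16$ from $\operatorname{supp}\theta$. Hence the integral and its derivatives in $x,x'$ are $O((1+\nu)^{-N})$ for every $N$. Using $s(1+\nu)\ge1+s$, the same inequality for $s'$, and scaling, we obtain
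\[
|\partial_x^\alpha\partial_{x'}^{\alpha'}K_R|\lesssim R^{-n-|\alpha|-|\alpha'|}(1+s/R^2)^{-n/2}(1+s'/R^2)^{-n/2}
\]
on $B_{R/3}\times B_{R/3}$, for $|\alpha|,|\alpha'|\le1$. After the divergences are moved onto the kernel, this bounds \eqref{double} by $CR^{4-n}\mathcal N^2$.
\end{proof}

\begin{proposition}
If $n\ge5$ and $\rho>2$, then $\psi\in\Hs'$.
\end{proposition}

\begin{proof}
Take $\zeta=1$. Then $\mathcal N^2\lesssim R^{n-2\rho}$, so the bound in Lemma \ref{shell} is $O(R^{2-\rho})$. Let $R_0\ge1$ be dyadic and $\Theta=\sum_{R\ge R_0}\theta_R$. Summing gives
\[
\la v(t),\Theta v(t)\ra\le CR_0^{2-\rho}+|\la v(t),e^{it\Delta}\psi\ra|+\|(1-\Theta)e^{it\Delta}\psi\|.
\]
The last two terms tend to $0$, because $u$ is non-radiating and $1-\Theta$ has compact support. Thus $\limsup_{t\to\infty}\|\chi_{S_{R_0}^c}u(t)\|^2\lesssim R_0^{2-\rho}$. Since $u([0,T])$ is compact in $\cH$ for each $T$, the claim follows.
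\end{proof}

This proves case (d), because $\Hs'\subset\cH_f$ whenever $f\to\infty$. Case (c) follows from the next proposition by letting $\beta\uparrow\frac12$.

\begin{proposition}
If $n=4$ and $\rho>2$, there is $C$ such that for all $\frac14<\beta<\frac12$,
\[
\limsup_{t\to\infty}\|\chi_{S^c_{t^\beta}}u(t)\|^2\le C(1-2\beta).
\]
\end{proposition}

\begin{proof}
Fix a smooth $0\le\zeta_0\le1$ that vanishes on $(-\infty,\frac1{16}]$ and equals $1$ on $[\frac18,\infty)$. For a fixed large $t$, take $\zeta(x)=\zeta_0(\log|x|/\log t)$. Its derivatives are supported in $t^{1/16}\le|x|\le t^{1/8}$, and
\[
|x||\nabla\zeta|+|x|^2|\Delta\zeta|\lesssim1/\log t.
\]
In four dimensions this gives
\[
\|\Delta\zeta\|^2\lesssim1/\log t,\qquad\|\nabla\zeta\|\lesssim t^{1/8},\qquad\|\zeta\la x\ra^{-\rho}\|\lesssim t^{(2-\rho)/16}.
\]
So the bound in Lemma \ref{shell} is $O(1/\log t)$ for every $R\ge t^{1/4}$. Let $\Theta$ be the sum of $\theta_R$ over dyadic $R\in[t^\beta/2,2\sqrt t]$. Then
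\[
\|\chi_{t^\beta<|x|\le\sqrt t}\,v(t)\|^2\le\la v(t),\Theta v(t)\ra\le C\,\frac{1+(1-2\beta)\log t}{\log t}+\|\zeta\psi\|.
\]
The last term tends to $0$ as $t\to\infty$. So does the mass in $|x|>\sqrt t$, by Proposition \ref{sharp}.
\end{proof}

The proof of part \ref{upper} is complete.

\section{Examples: Proof of part \ref{lower} of Theorem \ref{main}}\label{Ex}
Let $f$ be inadmissible. By \eqref{easy}, it suffices to find a time-independent $V\in\cV_\rho$ and a state in $\Hs\setminus\cH_f$. We may take $k=1$, since longitudinal variables on which $V$ does not depend separate off. We write $y=x^\parallel$, $x=x^\perp$, $r=|x|$ and $h(y)=-\Delta_x+V(y,\cdot)$. A dot denotes $\partial_y$.

Fix a real $V_*\in C_c^\infty(\R^n)$ such that $-\Delta_x+V_*$ has a negative lowest eigenvalue $\mu_*$. Its normalized ground state $\phi_*$ is a positive Schwartz function. In case (d), take $V=V_*(x)$ and $\psi=\psi^\parallel\otimes\phi_*\ne0$. Then $\|\chi_{S_R^c}e^{-itH}\psi\|$ is positive and independent of $t$. Hence $\psi\in\Hs$, and $\psi\notin\cH_f$ if $\liminf f<\infty$.

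\subsection{An adiabatic lemma}
Call a function $e(y)\ge0$ \emph{negligible} if
\[
\sum_{j\ge j_0}2^j\sup_{2^j\le y\le2^{j+1}}e(y)<\infty\qquad\text{for some }j_0.
\]

\begin{lemma}\label{adiabatic}
Let $V$ be real and bounded. For large $y$, let $\mu(y)$ be real and $C^2$. Let $\phi_0(y),\phi_1(y)$ be $C^2$ with values in $L^2(\R^n)$ and continuous with values in $H^2(\R^n)$. Suppose that $\mu\to0$, $\|\phi_0\|=1$, $\|\phi_1\|\to0$, and that
\[
|\dot\mu|+|\ddot\mu|+\|(h-\mu)\phi_0\|+\|(h-\mu)\phi_1-\dot\phi_0\|+\|\ddot\phi_0\|+\|\dot\phi_1\|+\|\ddot\phi_1\|
\]
is negligible. Then there are $\psi\ne0$ and a function $b(t,y)$ supported in $t\le y\le4t$ such that
\begin{equation}\label{asym}
\lim_{t\to\infty}\|e^{-itH}\psi-b(t,y)\phi_0(y,x)\|=0.
\end{equation}
\end{lemma}

\begin{proof}
Choose $y_0$ large, so that $|\mu|\le\frac12$ for $y\ge y_0$. Fix $0\ne a\in C_c^\infty(1,2)$. For $E\in(1,2)$ and $\nu\in\R$ put
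\[
p=\sqrt{E-\mu(y)},\qquad\Sigma=\int_{y_0}^yp,\qquad b_\nu(t,y)=\int a(E)p^\nu e^{i(\Sigma-tE)}dE.
\]
We have $(y-y_0)/\sqrt{10}\le\partial_E\Sigma\le y/\sqrt2$, as well as $|\partial_E^2\Sigma|\gtrsim y-y_0$ and $|\partial_E^m\Sigma|\le C_my$. Van der Corput's lemma and integration by parts give, for $|t|+y$ large,
\begin{equation}\label{bnu}
|b_\nu|\lesssim y^{-1/2},\qquad|b_\nu|\le C_N(|t|+y)^{-N}\quad\text{if }t\notin[y/4,y].
\end{equation}

Let $\Psi_E=e^{i\Sigma}(p^{-1/2}\phi_0+2ip^{1/2}\phi_1)$. A direct computation gives
\begin{align*}
e^{-i\Sigma}(H-E)\Psi_E={}&p^{-1/2}(h-\mu)\phi_0+2ip^{1/2}\big((h-\mu)\phi_1-\dot\phi_0\big)\\
&+4p^{1/2}\partial_y(p\phi_1)-\partial_y^2\big(p^{-1/2}\phi_0+2ip^{1/2}\phi_1\big).
\end{align*}
Note that $\dot p=-\dot\mu/(2p)$, and that $\|\dot\phi_0\|^2\le\|\ddot\phi_0\|$ by the normalization. Let $\vartheta(y)$ be smooth, equal to $0$ for $y\le y_0+1$ and to $1$ for $y\ge y_0+2$. Then $(H-E)(\vartheta\Psi_E)$ is a finite sum of terms $e^{i\Sigma}p^\nu e_\nu(y,x)$, where $e_\nu$ does not depend on $E$ and $\|e_\nu(y)\|$ is bounded and negligible.

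Set $\tilde u(t)=\vartheta\int a(E)e^{-itE}\Psi_E\,dE$. By \eqref{bnu}, for large $t$,
\[
\|(H-i\partial_t)\tilde u(t)\|\lesssim t^{-2}+\sum_\nu\sup_{t\le y\le4t}\|e_\nu(y)\|.
\]
This is integrable, so $\psi=\lim e^{itH}\tilde u(t)$ exists. By \eqref{bnu} and $\|\phi_1\|\to0$, \eqref{asym} holds with $b=\chi_{t\le y\le4t}\,b_{-1/2}$. In particular $\|b(t)\|\to\|\psi\|$.

By Plancherel's theorem, $\int_\R|b_{-1/2}(t,y)|^2dt=2\pi\int|a|^2p^{-1}dE\gtrsim1$. By \eqref{bnu}, the same lower bound holds for $b$ when $y$ is large. Integrating over $Y\le y\le2Y$ gives $\int_{Y/4}^{2Y}\|b(t)\|^2dt\gtrsim Y$. Hence $\psi\ne0$.
\end{proof}

In each example below, $\|r\phi_0(y)\|=o(y)$, so \eqref{asym} gives $\psi\in\Hs$. We find $\phi_1$ by solving a continuity equation, as in the fast-forward method of Masuda and Nakamura \cite{MN}.

In cases (a) and (b), put $\beta=\max(1/\rho,1/2)$. Since $f$ is inadmissible, we can choose times with
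\begin{equation}\label{times}
t_1\ge100,\qquad t_{j+1}\ge100t_j,\qquad f(t_j)\le4^{-j}t_j^\beta.
\end{equation}
We call $J_j=[t_j/2,8t_j]$ the $j$th window. A function equal to $2^{-j}/y$ on $J_j$ and to $0$ outside the windows is negligible. Fix $\omega\in C_c^\infty(\frac12,8)$ with $0\le\omega\le1$ and $\omega=1$ on $[1,4]$, and let
\[
\ell_+(y)=\sum_j2^{-j}t_j^\beta\,\omega(y/t_j)^3.
\]
Then
\begin{equation}\label{beats}
f(t_j)\le2^{-j}\ell_+(y)\qquad\text{for }t_j\le y\le4t_j.
\end{equation}

\subsection{Inverse square decay}\label{inv}
Let $\rho=2$. For $\ell\ge1$ put
\[
V_\ell=\ell^{-2}V_*(x/\ell),\qquad\varphi_\ell=\ell^{-n/2}\phi_*(x/\ell),\qquad\tilde\varphi_\ell=\frac{r^2}{4\ell}\varphi_\ell,\qquad\mu_\ell=\mu_*\ell^{-2}.
\]
With $D=\ell\partial_\ell$ and $\Lambda=1$, we have
\begin{equation}\label{family}
\begin{gathered}
(-\Delta+V_\ell-\mu_\ell)\varphi_\ell=0,\qquad(-\Delta+V_\ell-\mu_\ell)\tilde\varphi_\ell=\partial_\ell\varphi_\ell,\\
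\|D^m\varphi_\ell\|\lesssim1,\qquad\|D^m\tilde\varphi_\ell\|\lesssim\Lambda\ell\qquad(0\le m\le2).
\end{gathered}
\end{equation}
Given any family satisfying \eqref{family} and a smooth function $\ell(y)\ge1$, we set, for $y\ge1$,
\[
V(y,\cdot)=V_{\ell(y)},\qquad\mu=\mu_{\ell(y)},\qquad\phi_0=\varphi_{\ell(y)},\qquad\phi_1=\dot\ell\,\tilde\varphi_{\ell(y)},
\]
and $V=0$ for $y<1$. Then $(h-\mu)\phi_0=0$ and $(h-\mu)\phi_1=\dot\phi_0$. Suppose that $|\partial_y^m\ell|\lesssim By^{-m}$ for $0\le m\le3$, where $B=B(y)\lesssim\sqrt y$. The chain rule then gives
\begin{equation}\label{chain}
\|\phi_1\|\lesssim\Lambda B^2/y,\qquad\|\ddot\phi_0\|+\|\dot\phi_1\|+\|\ddot\phi_1\|\lesssim\Lambda B^2/y^2.
\end{equation}

Take $\ell=y^{1/3}+\ell_+$. We may use $B=y^{1/3}+2^{-j}\sqrt y$ on $J_j$ and $B=y^{1/3}$ elsewhere. Then $B^2/y\to0$ and $B^2/y^2$ is negligible. Also $|\dot\mu|+|\ddot\mu|\lesssim y^{-3/2}$. So Lemma \ref{adiabatic} applies, and $V\in\cV_2$ because $V_*$ has compact support.

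We have $\|\chi_{r\le\epsilon\ell}\varphi_\ell\|\to0$ as $\epsilon\to0$, uniformly in $\ell$. Hence \eqref{asym} and \eqref{beats} give
\begin{equation}\label{escape}
\lim_{j\to\infty}\|\chi_{S_{f(t_j)}}e^{-it_jH}\psi\|=0.
\end{equation}
In particular $\psi\notin\cH_f$.

\subsection{Potentials supported in a strip}
Let $n\le4$. We construct a family \eqref{family} with $V_\ell$ uniformly bounded and supported in $B_1$. Since $\cV_\infty\subset\cV_\rho$, this will settle cases (b) and (c).

Let $G(s)=s^{1-n/2}K_{n/2-1}(s)$, where $K_\nu$ is the modified Bessel function. The function $G$ is positive and decreasing, and $\Delta G(r)=G(r)$ for $r>0$. It satisfies $|(s\partial_s)^mG|\le C_m\la s\ra^mG$. For $s\ge1$ we have $G\asymp s^{(1-n)/2}e^{-s}$. For $s\le1$, $G$ is comparable to $1$ if $n=1$, to $\log(e/s)$ if $n=2$, and to $s^{2-n}$ if $n\ge3$.

Choose a smooth nondecreasing $\tilde r(r)\ge r$ that equals $\frac12$ near $0$ and equals $r$ for $r\ge1$. For $\ell\ge1$ define
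\[
\varphi_\ell=c_\ell\,G(\tilde r/\ell),\qquad\mu_\ell=-\ell^{-2},\qquad V_\ell=\frac{\Delta\varphi_\ell}{\varphi_\ell}-\ell^{-2},
\]
where $c_\ell>0$ normalizes $\varphi_\ell$. Then $V_\ell=0$ for $r\ge1$, and the derivative bounds on $G$ show that $V_\ell$ is bounded uniformly in $\ell$.

Considering the mass in $\ell<r<2\ell$ gives $c_\ell\lesssim\ell^{-n/2}$. Therefore
\begin{equation}\label{envelope}
\varphi_\ell\lesssim\ell^{-n/2}G(r/\ell),\qquad\|\la r/\ell\ra^m\varphi_\ell\|\le C_m.
\end{equation}
Differentiating the normalization now gives $|D^mc_\ell|\lesssim c_\ell$, and hence
\begin{equation}\label{Dphi}
|D^m\varphi_\ell|\lesssim\la r/\ell\ra^m\varphi_\ell.
\end{equation}

Put
\[
q=r^{n-1}\varphi_\ell^2,\qquad M(r)=\int_0^rq,\qquad\sigma(r)=-\frac12\int_0^r\frac{\partial_\ell M}q,\qquad\tilde\varphi_\ell=\sigma\varphi_\ell.
\]
Near the origin $\sigma$ is a multiple of $r^2$, so $\tilde\varphi_\ell$ is smooth. Moreover,
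\[
(-\Delta+V_\ell-\mu_\ell)\tilde\varphi_\ell=-\varphi_\ell\,q^{-1}\partial_r(q\,\partial_r\sigma)=\partial_\ell\varphi_\ell.
\]

Let $\Lambda=1$ if $n\le3$ and $\Lambda=\log(e\ell)$ if $n=4$. We claim that
\begin{equation}\label{DM}
|D^mM(r)|\lesssim\Lambda\ell\la r/\ell\ra^mq(r),\qquad m\ge1.
\end{equation}
For $r\ge\ell$ we use that $M(\infty)$ does not depend on $\ell$. Thus $D^mM=-\int_r^\infty D^mq$, and \eqref{DM} follows from \eqref{Dphi} and $q\asymp c_\ell^2\ell^{n-1}e^{-2r/\ell}$. For $r\le\ell$, \eqref{Dphi} gives $|D^mM|\lesssim M$. If $n\le3$, the behavior of $G$ shows that $q(r')\lesssim q(r)$ for $r'\le r\le\ell$, so $M\lesssim rq$. If $n=4$, then
\begin{equation}\label{four}
q\asymp c_\ell^2\ell^4\min(r^3,r^{-1}),\qquad r\le\ell,
\end{equation}
so $M\lesssim\Lambda rq$. This proves \eqref{DM}.

By \eqref{Dphi} and \eqref{DM}, $|D^m\sigma|\lesssim\Lambda\ell\la r/\ell\ra^{m+2}$. Together with \eqref{envelope} and \eqref{Dphi}, this establishes \eqref{family}.

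\smallskip
\emph{Case (b).} Take $\ell=y^{1/3}+\ell_+$ and argue as in Section \ref{inv}. For $n\le3$ the function $G(r)$ is in $L^2(\R^n)$. So \eqref{envelope} shows that $\|\chi_{r\le\epsilon\ell}\varphi_\ell\|\to0$ uniformly as $\epsilon\to0$, and \eqref{escape} follows.

\smallskip
\emph{Case (c).} There are $0<\alpha'<\alpha<\frac12$ such that $f(t)\le t^{\alpha'}$ along a sequence tending to infinity. Take $\ell=B=y^\alpha$. By \eqref{chain}, Lemma \ref{adiabatic} applies. By \eqref{four} and the normalization, $c_\ell^2\ell^4\asymp1/\log(e\ell)$. Hence for large $t$ and $t\le y\le4t$,
\[
\|\chi_{r>t^{\alpha'}}\phi_0(y)\|^2\gtrsim1-\alpha'/\alpha.
\]
By \eqref{asym}, $\psi\notin\cH_f$.

\subsection{Slowly decaying potentials}
It remains to treat $1<\rho<2$. Here $\beta=1/\rho$, and we put $\gamma=1-\beta\in(0,\frac12)$. Choose a smooth $\kappa(y)$ on $[1,\infty)$ such that
\[
\kappa\asymp y^{-\gamma},\qquad|\partial_y^m\kappa|\le C_my^{-\gamma-m},\qquad\kappa=t_j^{-\gamma}\text{ on }J_j.
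\]
This is possible by the spacing in \eqref{times}. Let $\ell=\kappa^{-1}+\ell_+$ and $\mu=\kappa^2$. Then $|\dot\mu|+|\ddot\mu|$ is negligible.

\smallskip
\emph{The eigenfunction.} Fix an integer $N\ge\max(n+4,2/\gamma)$. Let $A(s)=cs^N(1+s)^{-2N}$, normalized in $L^2(0,\infty)$. Note that $|(s\partial_s)^mA|\le C_mA$. On the half-line $r>0$ define
\[
g=r+\frac{\sin2\kappa r}{2\kappa},\qquad\cA=\sqrt{2/\ell}\,A(g/\ell),\qquad\varphi=\cA\cos\kappa r.
\]
With a prime denoting $\partial_r$, we have $r/2\le g\le2r$ and $g'=2\cos^2\kappa r$. Consequently
\begin{equation}\label{mass}
M(r):=\int_0^r\varphi^2=\int_0^{g/\ell}A^2,
\end{equation}
and $\|\varphi\|=1$. Furthermore $(-\partial_r^2+Q-\kappa^2)\varphi=0$, where
\[
Q=\frac{\cA''}{\cA}-2\kappa\tan(\kappa r)\frac{\cA'}{\cA}.
\]
The factor $g'$ in $\cA'$ cancels the poles of the tangent. So $Q$ is smooth, and $|Q|\lesssim r^{-2}+\kappa/r$.

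\smallskip
\emph{The corrector.} Let $\tilde\varphi=\sigma\varphi$, where
\[
\sigma=\Big(\frac{\dot\ell}\ell+\frac{\dot\kappa}\kappa\Big)\frac{r\tan\kappa r}{4\kappa}-\frac{\dot\kappa}{4\kappa}r^2.
\]
The function $\tilde\varphi$ is smooth. We have $(r\tan\kappa r)'=2\kappa g/g'$ and $\dot g=(\dot\kappa/\kappa)(rg'-g)$. Hence
\[
\varphi^2\sigma'=\frac{A(g/\ell)^2}{2\ell}\Big[\Big(\frac{\dot\ell}\ell+\frac{\dot\kappa}\kappa\Big)g-\frac{\dot\kappa}\kappa rg'\Big]=-\frac12\dot M.
\]
It follows that
\[
(-\partial_r^2+Q-\kappa^2)\tilde\varphi=-\varphi^{-1}(\varphi^2\sigma')'=\dot\varphi
\]
away from the zeros of $\varphi$, and then everywhere by continuity.

\smallskip
\emph{The potential.} Let $\phi_0$ and $\phi_1$ be the radial functions obtained by multiplying $\varphi$ and $\tilde\varphi$ by $|\mathbb S^{n-1}|^{-1/2}r^{(1-n)/2}$. This map is an isometry into $L^2(\R^n)$. By the choice of $N$, both functions have the regularity required in Lemma \ref{adiabatic}. With $\tilde V=Q-(n-1)(n-3)/(4r^2)$, they satisfy
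\[
(-\Delta_x+\tilde V-\mu)\phi_0=0,\qquad(-\Delta_x+\tilde V-\mu)\phi_1=\dot\phi_0.
\]
Define $V=\tilde V$ where $y\ge1$ and $1\le r\le y^\beta$, and $V=0$ elsewhere. On the support of $V$ we have $\kappa\lesssim r^{-\gamma/\beta}=r^{1-\rho}$. Thus $V\in\cV_\rho$.

\smallskip
\emph{The derivative bounds.} Outside the windows $\ell=1/\kappa$. There $\varphi$ is the $L^2$-normalized dilation of a fixed profile by $\ell$, and $\tilde\varphi=\dot\ell r^2\varphi/(4\ell)$. Since $N\ge5$, the norm bounds in \eqref{family} hold. So \eqref{chain} holds there with $\Lambda=1$ and $B=y^\gamma$. These bounds suffice because $\gamma<\frac12$.

On $J_j$ the function $\kappa$ is constant, and
\[
\tilde\varphi=\frac{\dot\ell}{4\kappa}\cdot\frac r\ell\,\cA\sin\kappa r,\qquad|(\ell\partial_\ell)^m\cA|\lesssim\ell^{-1/2}A(r/\ell).
\]
Write $R_j=2^{-j}t_j^\beta$, so that $R_j/(\kappa t_j)=2^{-j}$. We have $\ell\ge R_j\omega^3$ and $|\partial_y^m\ell|\lesssim R_jt_j^{-m}\omega^{3-m}$ for $m=1,2,3$. Therefore
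\begin{align*}
\|\phi_1\|&\lesssim\kappa^{-1}|\dot\ell|\lesssim2^{-j},\\
\|\ddot\phi_0\|+\|\dot\phi_1\|&\lesssim\kappa^{-1}\big(|\ddot\ell|+\dot\ell^2/\ell\big)\lesssim2^{-j}t_j^{-1},\\
\|\ddot\phi_1\|&\lesssim\kappa^{-1}\big(|\partial_y^3\ell|+|\dot\ell\ddot\ell|/\ell+|\dot\ell|^3/\ell^2\big)\lesssim2^{-j}t_j^{-2}.
\end{align*}
So $\|\phi_1\|\to0$, and $\|\ddot\phi_0\|+\|\dot\phi_1\|+\|\ddot\phi_1\|$ is negligible.

\smallskip
\emph{The truncation error.} It remains to bound $\|(V-\tilde V)\phi_0\|$ and $\|(V-\tilde V)\phi_1\|$. Both inside and outside the windows,
\[
|\varphi|+|\tilde\varphi|\lesssim\la r/\ell\ra^2\ell^{-1/2}A(r/\ell).
\]
For $r<1$ we have $|\tilde V|\lesssim r^{-2}$, so this region contributes $O(\ell^{-N})=O(y^{-2})$. For $r>y^\beta$ we have $|\tilde V|\lesssim1/y$, so by Chebyshev's inequality this region contributes at most a constant times
\[
\frac1y\cdot\frac\ell{y^\beta}\lesssim y^{-1+\gamma-\beta}+\sum_j\frac{2^{-j}}y\chi_{J_j}(y).
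\]
This is negligible because $\gamma<\beta$.

Lemma \ref{adiabatic} now provides a nonzero $\psi\in\Hs$. By \eqref{beats} and \eqref{mass},
\[
\|\chi_{r\le f(t_j)}\phi_0(y)\|^2\le\int_0^{2^{1-j}}A^2\qquad\text{for }t_j\le y\le4t_j.
\]
So \eqref{escape} holds and $\psi\notin\cH_f$. This completes the proof of Theorem \ref{main}.\qed

\appendix
\section{Properties of the Multipliers}\label{App}
\begin{proposition}
The multipliers \eqref{mult} satisfy \eqref{m1}--\eqref{m3}.
\end{proposition}

\begin{proof}
Since $\Phi(-z)=\pi^{-1/2}\int_0^\infty e^{-(z+s)^2}ds$ and $\Phi(z)+\Phi(-z)=1$, we have
\begin{equation}\label{erf}
|\Phi(-z)|=|1-\Phi(z)|\le\tfrac12e^{-\re(z^2)}\qquad\text{for }\re z\ge0.
\end{equation}
We first prove three pointwise bounds. The regions involved are invariant under $\xi\mapsto-\bar\xi$, and $m^+_\tau(\xi)=\overline{m^-_\tau(-\bar\xi)}$. So it suffices to consider $m=m_\tau^-$. Note that $|e^{-i\tau\xi^2}|=e^{2\tau\re\xi\im\xi}$.

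\emph{The line $\xi=r+i\lambda$, $r\in\R$.} If $r\le0$, then $|m|\le1$. If $r>0$, put $s=A\lambda r$. Then $|m|\le\frac12e^{-s^2+2s}\le2$.

\emph{The strip $0\le\im\xi\le\lambda$.} The same argument, using \eqref{erf}, gives $|m|\le2e^{A^2\lambda^4}$.

\emph{The sectors $\xi=i\lambda\pm re^{\pm i\alpha}$, with $r\ge0$ and $0\le\alpha\le\frac\pi6$.} In the left sector $|m|\le\frac32$. In the right sector, with $s=A\lambda r$,
\[
|m|\le\tfrac12e^{-s^2/2}e^{2A\lambda r+Ar^2}\le\tfrac12e^{-s^2/4+2s}\le e^4,
\]
where we used $A\ge1$ and $\lambda\ge2$.

The bound in the strip gives \eqref{m1}. By density it suffices to prove \eqref{m2} and \eqref{m3} for scalar $h\in C_c^\infty$. Shifting the contour in the Fourier inversion formula gives $e^{\lambda X}m(P)h=m(P+i\lambda)e^{\lambda X}h$. The bound on the line then proves \eqref{m2}.

For \eqref{m3}, let $h\in C_c^\infty(0,\eta)$ and $X>2\eta$. In the upper half-plane, $e^{-\eta\im\xi}|\hat h(\xi)|$ decays rapidly and is at most $\sqrt\eta\|h\|$. We may therefore deform the contour to the two rays $i\lambda\pm re^{\pm i\pi/6}$, on which $\im\xi=\lambda+r/2$. For $j=0,1$ this gives
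\[
|m(P)P^jh(X)|\le C\sqrt\eta\,\|h\|\int_0^\infty(\lambda+r)e^{-(X-\eta)(\lambda+r/2)}dr\le C_\eta\lambda\,\frac{e^{-\lambda(X-\eta)}}{X-\eta}\,\|h\|.
\]
Multiplying by $e^{\lambda X}$ and taking the norm in $L^2(2\eta,\infty)$ yields \eqref{m3}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDKMY} A. Black, D. Damanik, P. Kuchment, T. Malinovitch and G. Young, \emph{Directional ballistic transport in quantum waveguides}, arXiv:2601.13471.
\bibitem{BM} A. Black and T. Malinovitch, \emph{Scattering for Schr\"odinger operators with potentials concentrated near a subspace}, arXiv:2204.00712.
\bibitem{BM2} A. Black and T. Malinovitch, \emph{Scattering for Schr\"odinger operators with conical decay}, arXiv:2210.10596.
\bibitem{DS} E. B. Davies and B. Simon, \emph{Scattering theory for systems with different spatial asymptotics on the left and right}, Comm. Math. Phys. \textbf{63} (1978), 277--301.
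\bibitem{Enss} V. Enss, \emph{Asymptotic completeness for quantum mechanical potential scattering. I. Short range potentials}, Comm. Math. Phys. \textbf{61} (1978), 285--291.
\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{Hardy's uncertainty principle, convexity and Schr\"odinger evolutions}, J. Eur. Math. Soc. \textbf{10} (2008), 883--907.
\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{On unique continuation for nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. \textbf{56} (2003), 1247--1262.
\bibitem{LS} B. Liu and A. Soffer, \emph{The large time asymptotics of nonlinear multichannel Schr\"odinger equations}, arXiv:2501.07732.
\bibitem{MN} S. Masuda and K. Nakamura, \emph{Fast-forward of adiabatic dynamics in quantum mechanics}, Proc. R. Soc. A \textbf{466} (2010), 1135--1154.
\bibitem{vNW} J. von Neumann and E. Wigner, \emph{\"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z. \textbf{30} (1929), 465--467.
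\bibitem{SW} A. Soffer and X. Wu, \emph{On the large time asymptotics of Schr\"odinger type equations with general data}, arXiv:2203.00724.
\bibitem{SWss} A. Soffer and X. Wu, \emph{On the existence of self-similar solutions for some nonlinear Schr\"odinger equations}, preprint (2022).
\bibitem{SW5} A. Soffer and X. Wu, \emph{Soliton resolution for nonlinear Schr\"odinger type equations in the radial case}, arXiv:2304.04245.
\bibitem{StS} G. Stewart and A. Soffer, \emph{Weakly localized states of one dimensional Schr\"odinger equations have localized energy}, arXiv:2510.16283.
\bibitem{Tao} T. Tao, \emph{A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ. Equ. \textbf{4} (2007), 1--53.
\bibitem{Y79} D. R. Yafaev, \emph{On the break-down of completeness of wave operators in potential scattering}, Comm. Math. Phys. \textbf{65} (1979), 167--179.
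\bibitem{Y84} D. R. Yafaev, \emph{Scattering theory for time-dependent zero-range potentials}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{40} (1984), 343--359.
\end{thebibliography}
\end{document}
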